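\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof that sums of two palindromes are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zakharov's theorem that at most $\frac{X}{\log^c X}$ positive integers below $X$ are sums of two base $g$ palindromes. It works for every $c<1/2$. We then show that the true order of magnitude is $\frac{X}{\sqrt{\log X}}$.
\end{abstract}

\maketitle

Let $g\ge 2$ be an integer. We write $a_i\in\{0,1,\ldots,g-1\}$ for the base $g$ digits of a positive integer $a$, so that an $n$-digit number has the form
$$
a=\sum_{i=0}^{n-1}a_ig^i,\qquad a_{n-1}\neq 0.
$$
Such a number is a {\em palindrome} if $a_i=a_{n-1-i}$ for every $i$. Let $S(X)$ count the integers below $X$ which are sums of two palindromes. Banks \cite{Banks} proved that the decimal palindromes form an additive basis, and Cilleruelo, Luca and Baxter \cite{CLB} proved that three summands suffice in every base $g\ge5$. For two summands, the latter authors obtained $S(X)\ge Xe^{-O(\sqrt{\log X})}$ and left open whether the sums have positive density. Zakharov \cite{Zakharov} showed that they do not: one has $S(X)\le X/\log^cX$ for large $X$, and his argument allows any $c<1/4$. We give a simpler proof, which also doubles the exponent:

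\begin{theorem}\label{main}
Let $g\ge2$ and $0<c<1/2$. Then for all sufficiently large $X$,
$$
S(X)\le \frac{X}{\log^c X}.
$$
\end{theorem}

Two ingredients come from \cite{Zakharov}: sorting the summands by length, and the carrying identity (\ref{relation}) below. There the identity is used to produce many representations of a typical sum. Atypical pairs of palindromes are then controlled by the Chernoff bound, and short summands by a separate estimate. None of these three steps is needed here. We apply the trivial bound $|A+B|\le|A||B|$ to suitable groups of digits, and this gives a single estimate for all pairs of lengths.

Zakharov also asked to close the gap between the upper and lower bounds for $S(X)$. We do this at the end of the note; the proof of Theorem \ref{main} does not depend on it.

\begin{theorem}\label{sharp}
For every $g\ge2$ there are constants $c_1,c_2>0$ such that for all sufficiently large $X$,
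$$
c_1\frac{X}{\sqrt{\log X}}\le S(X)\le c_2\frac{X}{\sqrt{\log X}}.
$$
\end{theorem}

We turn to the proofs. Constants implied by $\lesssim$ depend only on $g$ and $c$. Write $P_n$ for the set of $n$-digit palindromes and $A+B=\{a+b:~a\in A,~b\in B\}$.

Let $n>d\ge0$ and $m=n-d$. For $p\in P_n$ and $q\in P_m$, pairing each digit with its mirror image gives
\begin{equation}\label{form}
p+q=\sum_{0\le i<n/2}p_iu_i+\sum_{0\le i<m/2}q_iv_i,
\end{equation}
where $u_i=g^i+g^{n-1-i}$ and $v_i=g^i+g^{m-1-i}$, except that the coefficient of a middle digit is just $g^i$. We regard the right-hand side as a linear form in
$$
N=\lceil n/2\rceil+\lceil m/2\rceil\le n-d/2+1
$$
variables, each ranging freely over $\{0,\ldots,g-1\}$. Its values include all of $P_n+P_m$.

\begin{prop}\label{prop}
For all $n>d\ge0$ we have
$$
|P_n+P_{n-d}|\le g^{n-d/2+1}\left(1-g^{-d-4}\right)^t,\qquad\text{where }t=\left\lfloor\frac{n}{2d+4}\right\rfloor.
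$$
\end{prop}

\begin{proof}
Start from $1+g^{d+1}=(g-1)(g+\ldots+g^d)+(1+g)$; for $g=10$ and $d=3$ this reads $10001=9990+11$. Multiplying by $g^i+g^{m-2-i}$, where $0\le i\le n/2-d-2$, we get
\begin{equation}\label{relation}
u_i+u_{i+d+1}=(g-1)(u_{i+1}+\ldots+u_{i+d})+(v_i+v_{i+1}).
\end{equation}
(No middle digit occurs, since $i+d+1\le n/2-1$ and $i+1\le m/2-1$.) So the group of $d+4$ variables $G_i=(p_i,\ldots,p_{i+d+1};\,q_i,q_{i+1})$ makes the same contribution to (\ref{form}) at the two points
$$
\alpha=(1,0,\ldots,0,1;\,0,0)\quad\text{and}\quad\beta=(0,g-1,\ldots,g-1,0;\,1,1).
$$
Hence its contribution takes at most $g^{d+4}-1$ values. The $t$ groups $G_{j(d+2)}$ with $0\le j<t$ are disjoint, and each remaining variable takes $g$ values. Therefore (\ref{form}) takes at most $(g^{d+4}-1)^tg^{N-t(d+4)}=g^N(1-g^{-d-4})^t$ values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
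For $0<x<1$ and an integer $t\ge0$ we have $(t+1)(1-x)^t\le\sum_{j\ge0}(1-x)^j=1/x$, and so
\begin{equation}\label{elem}
(1-x)^t\le\min\left(1,\frac{1}{(t+1)x}\right)\le\left(\frac{1}{(t+1)x}\right)^c.
\end{equation}
A palindrome below $X$ has at most $k=\lceil\log_gX\rceil$ digits. Thus Proposition \ref{prop} and (\ref{elem}) give
$$
S(X)\le\sum_{n=1}^k\sum_{d=0}^{n-1}g^{n-d/2+1}\left(\frac{(2d+4)g^{d+4}}{n}\right)^c
\lesssim\sum_{n=1}^k\frac{g^n}{n^c}\cdot\sum_{d\ge0}\frac{d+1}{g^{(1/2-c)d}}.
$$
The sum over $d$ converges. Each term of the sum over $n$ is at least $\sqrt2$ times the previous one, so $S(X)\lesssim g^k/k^c\lesssim X/\log^cX$. Applying this with a slightly larger $c<1/2$ removes the implied constant for large $X$.
\end{proof}

It remains to find the exact order of $S(X)$. For the upper bound we save a factor of about $d$ by letting the groups $G_i$ overlap. For the lower bound we follow \cite{CLB} in using a single sumset $P_n+P_{n-d}$ whose elements have few representations. The new observation is that two representations of the same number always involve a long run of zeros, like the one in $\alpha$.

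\begin{proof}[Proof of Theorem \ref{sharp}]
{\em Upper bound.} For each value of (\ref{form}), choose an assignment of the variables which attains it and has $\sum q_i$ as large as possible. Then $G_i\ne\alpha$ for all $0\le i\le n/2-d-2$, since otherwise we could replace $\alpha$ by $\beta$. We count the assignments with this property.

Put $s=\lfloor n/(4d+4)\rfloor$. For $0\le j<s$, let $E_j$ be the event that a uniformly random assignment has $G_i=\alpha$ for some $i$ with
$$
j(2d+2)\le i\le j(2d+2)+d.
$$
All these $i$ are at most $n/2-d-2$. The $d+1$ possibilities exclude each other: if $i<i'\le i+d$, then $G_i=\alpha$ requires $p_{i'}=0$, while $G_{i'}=\alpha$ requires $p_{i'}=1$. So $\Pr[E_j]=(d+1)g^{-d-4}$. The events $E_j$ involve disjoint sets of variables, and hence by (\ref{elem}),
$$
|P_n+P_{n-d}|\le g^N\left(1-(d+1)g^{-d-4}\right)^s\lesssim g^{n-d/2}\min(1,g^d/n).
$$
Summing the two geometric series over $g^d\le n$ and $g^d>n$, we obtain
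$$
S(X)\lesssim\sum_{n=1}^k\frac{g^n}{\sqrt n}\lesssim\frac{X}{\sqrt{\log X}}.
$$

{\em Lower bound.} Take the largest $n$ with $2g^n\le X$ and the least $r$ with $g^r\ge4n$, and put $m=n-r-1$. Let $A$ consist of those $p\in P_n$ which do not have $r$ consecutive zero digits. For a uniformly random $p\in P_n$, a given window of $r$ consecutive digits vanishes with probability at most $g^{-r}$, unless it contains position $\lfloor n/2\rfloor$. There are at most $r$ windows of the latter kind, and each vanishes with probability at most $g^{-r/2}$. For large $X$ we have $ng^{-r}+rg^{-r/2}\le1/2$, so $|A|\ge|P_n|/2$.

We claim that the sums $p+q$ with $p\in A$ and $q\in P_m$ are all distinct. Suppose that $p+q=p'+q'$ for two such pairs with $p>p'$, and let $g^i$ be the largest power of $g$ dividing $p-p'=q'-q$. Then $i$ is the lowest position where $p$ and $p'$ differ, and also the lowest where $q$ and $q'$ differ. By symmetry, the highest such positions are $h=n-1-i$ and $m-1-i$, respectively. It follows that
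$$
(p\bmod g^h)<p-p'=q'-q<g^{m-i}=g^{h-r}.
$$
Thus $p_{h-r}=\ldots=p_{h-1}=0$, which contradicts $p\in A$ and proves the claim. All these sums are less than $2g^n\le X$, and $g^r<4gn$, so
\[
S(X)\ge|A||P_m|\gtrsim g^{n-r/2}\gtrsim\frac{X}{\sqrt{\log X}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{Banks}
W. D. Banks, {\em Every natural number is the sum of forty-nine palindromes}, Integers {\bf 16} (2016), Paper No. A3.

\bibitem{CLB}
J. Cilleruelo, F. Luca and L. Baxter, {\em Every positive integer is a sum of three palindromes}, Math. Comp. {\bf 87} (2018), 3023--3055.

\bibitem{Zakharov}
D. Zakharov, {\em Most integers are not a sum of two palindromes}, arXiv:2402.10808 (2024).

\end{thebibliography}

\end{document}
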